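# A one-step induction for the prophet inequality with competing agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezra, Feldman and Kupfer proved that when $k$ agents compete for online rewards and ties are broken at random, a single threshold guarantees each agent a $1/(k+\ell)$ fraction of the expected sum of the $\ell$ largest rewards. We prove this theorem in full by an induction that looks only at the first reward. We also show that their companion theorem for ranked tie-breaking is false as stated. We then prove its headline consequence with an adaptive strategy: the $i$-th ranked agent can guarantee half the expected $i$-th largest reward.

## 1. Introduction

### The model

Independent nonnegative rewards $v_1,\dots,v_n$, with known distributions and finite means, are revealed in order to $k$ agents. When $v_t$ is revealed, each active agent decides whether to select it. If anyone does, one of the selecting agents receives $v_t$ and becomes inactive. Under *random tie-breaking* the recipient is chosen uniformly. Under *ranked tie-breaking* the recipient is the first in a fixed ranking. An agent who receives nothing gets $0$.

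A strategy *guarantees* $w$ if its expected reward is at least $w$ against all strategies of the other agents. We allow the other agents to randomize, coordinate and use the whole history. *Threshold $T$* is the strategy that selects $v_t$ exactly when $v_t\ge T$. Let $y_j$ be the $j$-th largest reward, with $y_j=0$ for $j>n$, and write $x^+=\max\{x,0\}$.

The main theorem of Ezra, Feldman and Kupfer is the following.

**Theorem 1** ([1, Theorem 1]). *Under random tie-breaking, for every $\ell\in\{1,\dots,n\}$, the threshold*
$$T^\ell=\frac1{k+\ell}\sum_{j=1}^{\ell}\mathbb E y_j$$
*guarantees $T^\ell$ to any agent who uses it.*

They also show that this bound is tight.

### Previous proofs

The case $k=\ell=1$ gives the prophet inequality of Krengel and Sucheston [2]. Samuel-Cahn [3] showed that a single threshold suffices in that case. Her argument, also used by Kleinberg and Weinberg [4], splits the payoff into a threshold part and a surplus part. It then balances the two using the probability $p$ of ever receiving a reward.

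The simplest earlier proof of Theorem 1 that I know is the one in [1], which extends this argument to $k$ agents. For one agent, Zhang's recent note [5] uses the same decomposition, and Correa et al. [6] recover the resulting bound from a worst-case reduction and a differential equation.

### What is new

1. **A simpler proof of Theorem 1** (Section 2). It needs neither the decomposition nor any probability of reaching a round or of ever receiving a reward. It uses no outside result and nothing from later sections.
2. **Counterexamples to the ranked companion theorem** [1, Theorem 2] (Section 3). That statement therefore has no proof at full strength.
3. **A proof of the ranked guarantee $\frac12\mathbb E y_i$** announced in the abstract of [1], where it was deduced from the false statement (Section 4). I know of no earlier valid proof.

The claim of simplicity concerns item 1. The equilibrium welfare bound of [1] for ranked agents does not rely on the false statement and is not discussed here.

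## 2. Proof of Theorem 1

Fix an agent who uses a threshold $T\ge0$, and put $c_t=\frac1k\,\mathbb E(v_t-T)^+$.

**Claim.** *With at most $k$ agents, she is guaranteed every $w$ such that $w\le T$ and $w\le c_1+\dots+c_n$.*

*Proof.* Induct on $n$. If $n=0$, then $w\le0$ and there is nothing to prove.

Let $n\ge1$. Whenever she does not receive $v_1$, she still expects at least $w-c_1$, by induction applied to $v_2,\dots,v_n$, which are independent of the first round. If $v_1\ge T$, then with probability at least $1/k$ she receives $v_1$ instead. This improves on $w-c_1$ by at least $v_1-T$, because $w-c_1\le T$. So she expects at least
$$(w-c_1)+\tfrac1k\,\mathbb E(v_1-T)^+=w.\qquad\square$$

For $T=T^\ell$ we may take $w=T$, because
$$k\sum_{t=1}^n c_t=\sum_{j=1}^n\mathbb E(y_j-T)^+\ \ge\ \sum_{j=1}^{\ell}\mathbb E y_j-\ell T=kT .$$
This proves Theorem 1. $\blacksquare$

### Comparison with the earlier proof

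Both proofs use the last display and the fact that a tie is won with probability at least $1/k$. To connect these two facts, the proof in [1] takes five steps:

- It introduces the assignment events of all $n$ rounds and their total probability $p$.
- It splits the payoff into $pT$ and a sum of surpluses.
- It factors each assignment probability into a survival probability and a conditional winning probability.
- It bounds each survival probability below by $1-p$.
- It recombines the two parts so that $p$ cancels.

The Claim replaces these steps with one comparison in one round. Its statement also follows from the calculation in [1], so what is new is its proof.

Backward induction is classical for the *optimal* stopping rule (see, for example, Hill and Kertz [7]). For a fixed threshold in a game it meets two obstacles. The true continuation value depends on the opponents. It may also exceed $T$, in which case receiving a reward can be a loss. Carrying a promised amount $w\le T$ in place of the true continuation value removes both obstacles.

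## 3. The ranked threshold theorem is false

Theorem 2 of [1] asserts that, under ranked tie-breaking and for $0\le\ell\le n-i$, the threshold
$$\hat T_i^\ell=\frac1{\ell+2}\sum_{j=i}^{i+\ell}\mathbb E y_j$$
guarantees $\hat T_i^\ell$ to the $i$-th ranked agent. For $i=1$ this is true: the top agent wins every tie, so Theorem 1 applies with $k=1$ and with $\ell+1$ in place of $\ell$. In general it fails in two ways.

**Example A: no single threshold guarantees $\hat T_3^0=\frac12\mathbb E y_3$.** Take three agents and five rewards. Let $v_1=1$, $v_4=2$ and $v_5=16$. Let each of $v_2,v_3$ be $16$ with probability $1/4$, and $0$ otherwise.

Let $M$ be the number of nonzero values among $v_2,v_3$. The cases $M=0,1,2$ have probabilities $\frac9{16},\frac6{16},\frac1{16}$ and give $y_3=1,2,16$ respectively. Hence $\hat T_3^0=37/32>1$.

Let agent 1 use threshold $2$ and agent 2 use threshold $16$. If $M=0$, these agents take $v_4$ and $v_5$. If $M=1$, agent 1 takes the early $16$ and agent 2 takes $v_5$. If $M=2$, they take $v_2$ and $v_3$. Agent 3 therefore fares as follows.

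| Her threshold | What she receives | Expected reward |
|---|---|---|
| $T\le1$ | $v_1$ | $1$ |
| $1<T\le2$ | $v_4$ if $M\ge1$, otherwise nothing | $7/8$ |
| $2<T\le16$ | $v_5$ if $M=2$, otherwise nothing | $1$ |
| $T>16$ | nothing | $0$ |

Every entry in the last column is below $37/32$.

**Example B: no strategy at all guarantees $\hat T_2^1$.** Take two agents and six rewards. The first three equal $28$. Each of the last three is $1000$ with probability $0.1$, and $0$ otherwise. At least two rewards equal $1000$ with probability $0.028$, and three do with probability $0.001$. Hence
$$\hat T_2^1=\tfrac13\bigl(56+972\,(0.028+0.001)\bigr)=\tfrac13(84.188)>28 .$$

Let agent 1 use threshold $1000$. If agent 2 takes one of the first three rewards, she gets $28$. If she passes all three, she can get a positive reward only when at least two rewards equal $1000$. She then expects at most $1000\cdot0.028=28$.

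**The faulty step.** The proof in [1] uses the fact that at most $i-1$ selected rewards are lost to higher agents. This holds in each play of the game. However, it is applied to a sum of winning probabilities whose $t$-th term is conditioned on the agent being active in round $t$. The conditioning events differ from term to term, so the bound for a single play does not transfer to the sum.

## 4. A correct ranked guarantee

**Theorem 2.** *Under ranked tie-breaking, the $i$-th ranked agent has a strategy that guarantees $\frac12\mathbb E y_i$.*

The constant $1/2$ is optimal already for $i=1$, which is the classical problem. Example A shows that a single threshold does not suffice. Example B shows that the bound cannot be strengthened to $\max_\ell\hat T_i^\ell$.

For comparison, Correa, Perez-Salazar, Pizarro and Ziliotto [8] study a model in which the top $i-1$ rewards are removed clairvoyantly. In its full-information version the optimal ratio is $1/(i+1)$. Their Example 1 defeats the half-mean threshold in that model by a mechanism similar to Example A.

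### The strategy

We use the sequential assignment recursion of Derman, Lieberman and Ross [9]. Write $v=v_1$, and let primes refer to the instance $v_2,\dots,v_n$. Set $V_0=\infty$ for every instance. For $j\ge1$, set $V_j=0$ if $n=0$, and otherwise
$$V_j=\mathbb E m_j,\qquad m_j=\min\bigl\{V'_{j-1},\,\max\{v,V'_j\}\bigr\}.$$
By induction, $V_1\ge V_2\ge\dots\ge0$, and $V_j=0$ for $j>n$.

An agent who is ranked $j$-th among the active agents selects $v$ if and only if $v\ge V'_j$, and continues in the same way. By induction on $n$, this guarantees $V_j$:

- If she passes, her rank does not worsen, so she expects at least $V'_j=m_j$.
- If she selects, she either receives $v$ or moves up to rank $j-1$. So she expects at least $\min\{v,V'_{j-1}\}=m_j$.

It remains to prove $V_i\ge\frac12\mathbb E y_i$.

### The induction

We repeat the induction of Section 2 with a random rank. Call a bounded random positive integer $J$ *regular* if there are numbers $0\le h_1\le h_2\le\dots\le1$ such that
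$$Q(N):=\Pr(J>N)=\prod_{j=1}^N(1-h_j)\qquad\text{for all integers }N\ge0 .$$
This is the usual increasing hazard rate condition.

**Lemma.** *If $J$ is regular and independent of the rewards, and $T\ge0$, then*
$$\mathbb E V_J\ge\min\{T,\ \mathbb E(y_J-T)^+\}.$$

The constant $J=i$ is regular: take $h_j=0$ for $j<i$ and $h_j=1$ for $j\ge i$. For $T=\frac12\mathbb E y_i$ we have $\mathbb E(y_i-T)^+\ge T$. So the Lemma implies Theorem 2.

*Proof of the Lemma.* Induct on $n$. For $n=0$ both sides vanish. Let $n\ge1$.

**Step 1: the rank after one round.** Let $r=r(v)$ be the least $j\ge1$ with $V'_j\le v$. Then
$$m_j=V'_j>v\quad(j<r),\qquad m_r=v,\qquad m_j=V'_{j-1}\quad(j>r).$$
Put $B=\mathbf 1\{v\ge T\}$, $a=Bh_r$ and $\pi=\mathbb E a$.

Define a random integer $K$ as follows. If $v<T$, let $K=J$. If $v\ge T$, let

- $K=J-1$ when $J>r$;
- $K=0$ when $J=r$;
- $K=0$ with probability $a$, and $K=J$ otherwise, when $J<r$.

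By construction,
$$m_J\ge v\ge T\ \text{ if }K=0,\qquad m_J=V'_K\ \text{ if }K>0. \tag{1}$$
Moreover, for every $N\ge0$,
$$\Pr(K>N\mid v)=Q(N)\bigl(1-\max\{a,Bh_{N+1}\}\bigr). \tag{2}$$
This is clear if $B=0$. If $B=1$ and $N\ge r-1$, both sides equal $Q(N+1)$. If $B=1$ and $N<r-1$, the left side is
$$(1-a)\bigl(Q(N)-Q(r-1)\bigr)+Q(r)=(1-a)Q(N),$$
which equals the right side.

Taking $N=0$ in (2) gives $\Pr(K=0\mid v)=a$. If $\pi=1$, then (1) gives $\mathbb E V_J=\mathbb E m_J\ge T$ and we are done. Otherwise, let $J'$ be independent of the rewards and distributed as $K$ conditioned on $K>0$. Write $Q'(N)=\Pr(J'>N)$.

**Step 2: $J'$ is regular.** Put $\rho_j=1-h_j$ and
$$\varphi(s)=\mathbb E\min\{1-a,\ 1-B+Bs\}.$$
By (2), $Q'(N)=Q(N)\varphi(\rho_{N+1})/(1-\pi)$. The function $\varphi$ is nonnegative, nondecreasing and concave on $[0,1]$. Since $\rho_{N+1}\le\rho_N$, it follows for $N\ge1$ that
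$$\rho_{N+1}\varphi(\rho_N)\le\rho_N\varphi(\rho_{N+1})\le\rho_N\varphi(\rho_N).$$
Multiplying by $Q(N-1)/(1-\pi)$ gives
$$\rho_{N+1}Q'(N-1)\le Q'(N)\le\rho_NQ'(N-1).$$
So $Q'(N)=(1-h'_N)Q'(N-1)$ for some $h'_N\in[h_N,h_{N+1}]$. These numbers $h'_N$ are nondecreasing. Also $J'$ is bounded, since $K\le J$.

**Step 3: the benchmark drops by at most $c:=\mathbb E[a(v-T)^+]$.** Fix $x\ge T$ and put $I=\mathbf 1\{v>x\}$, so that $I\le B$. By (2), for every $N\ge0$,
$$
\begin{aligned}
Q'(N)&=Q(N)\left(1-\frac{\mathbb E(Bh_{N+1}-a)^+}{1-\pi}\right)\\
&\le Q(N)\bigl(1-\mathbb E[I(h_{N+1}-a)]\bigr)\\
&\le Q(N)\bigl(1-h_{N+1}\,\mathbb E I\bigr)+\mathbb E[aI]\\
&=\Pr(J>N+I)+\mathbb E[aI].
\end{aligned}
$$
Now average this inequality with $N$ equal to the number of rewards among $v_2,\dots,v_n$ that exceed $x$. This count is independent of $(v,J)$ and of $J'$. We have $y_J>x$ exactly when $J\le N+I$, and $y'_{J'}>x$ exactly when $J'\le N$. Therefore
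$$\Pr(y_J>x)\le\Pr(y'_{J'}>x)+\mathbb E\bigl[a\mathbf 1\{v>x\}\bigr].$$
Integrating over $x\ge T$ gives
$$\mathbb E(y_J-T)^+\le\mathbb E(y'_{J'}-T)^++c. \tag{3}$$

**Step 4: the one-round comparison.** Let $w=\min\{T,\mathbb E(y_J-T)^+\}$. By Step 2, (3) and the induction hypothesis, $\mathbb E V'_{J'}\ge w-c$. Using (1),
$$
\begin{aligned}
\mathbb E V_J=\mathbb E m_J&\ge\mathbb E[av]+(1-\pi)(w-c)\\
&=(w-c)+\mathbb E\bigl[a\bigl(v-(w-c)\bigr)\bigr]\\
&\ge(w-c)+c=w.
\end{aligned}
$$
The last inequality holds because $w-c\le T$ and $a=0$ when $v<T$. $\blacksquare$
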